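\documentclass[10pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{On the convexity theorem for orbits\\ of linear Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hofmann and Neeb proved that, for a point $v$ in the Tits cone of a linear
Coxeter system, the orbit $\cW v$ lies in $v - C_v$, where $C_v$ is the cone
generated by the coroots of the roots that are positive on $v$.
We derive this theorem directly from the three defining axioms by a short
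induction on a number of separating walls. No structure theory of Coxeter
groups is used. The same induction proves the dual theorem and
answers a question of Hofmann and Neeb on the points of an orbit at which a
linear functional is maximal.
\end{abstract}

\section*{Introduction}

Extremal eigenvalues in highest weight representations are found by
maximizing linear functionals on Weyl group orbits. It is therefore useful to
know that a point of an orbit is a maximum as soon as no single reflection
improves it. Hofmann and Neeb \cite{HN14} established this for the
{\it linear Coxeter systems} of Vinberg \cite{Vin71}, and the purpose of
this note is to give a short, self-contained proof of their result.

The setting is the following. Let $V$ be a finite-dimensional real vector
space and $S$ a finite set. For $s \in S$, let $\alpha_s \in V^*$ and
$\check\alpha_s \in V$ satisfy $\alpha_s(\check\alpha_s) = 2$, and let
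$\cW \subseteq \GL(V)$ be generated by the involutions
$r_s(x) := x - \alpha_s(x)\check\alpha_s$. Put
\[ K := \{ x \in V : (\forall s \in S)\ \alpha_s(x) \geq 0\}, \qquad
   K^0 := \{ x \in V : (\forall s \in S)\ \alpha_s(x) > 0\}, \]
so that $K^0$ is the interior of $K$. These data form a linear Coxeter
system if
\begin{description}
\item[\rm(LCS1)] $K^0 \neq \emptyset$,
\item[\rm(LCS2)] no $\alpha_s$ lies in $\cone\{\alpha_t : t \neq s\}$,
\item[\rm(LCS3)] $wK^0$ and $K^0$ are disjoint for $\1 \neq w \in \cW$.
\end{description}
The set $T := \cW K$ is the {\it Tits cone}, and the $\cW$-translates of the
pairs $(\alpha_s, \check\alpha_s)$ are the {\it roots} $\alpha$ with their
{\it coroots} $\check\alpha$. The main theorem of \cite{HN14} is the
inclusion
\begin{equation} \label{eq:main}
\cW v \subseteq v - C_v \quad \mbox{ for } \quad v \in T, \quad
\mbox{ where } \quad C_v := \cone\{\check\alpha : \alpha(v) > 0\}.
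\end{equation}

The only earlier proof in this generality known to us is the one in
\cite{HN14}. It starts from Vinberg's theorem, which describes the possible
numbers $\alpha_s(\check\alpha_t)$ and shows that $\cW$ is a Coxeter group.
It then treats the dihedral case, relates the signs of roots and coroots to
the length function, determines the stabilizers of points of $K$, and
ends with an induction involving minimal coset representatives.
The dual theorem requires, in addition, an auxiliary linear Coxeter system
on a subspace of $V^*$.

None of these steps is needed here, for two reasons. First, we induct on the
number of walls between $K^0$ and $wK^0$ instead of the length of $w$, and
the one property of this number that we need can be read off from the axioms.
Second, we split off a generator of $w$ on the left instead of the right.
Then only a simple coroot $\check\alpha_s$ enters the induction step, and for
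$v \in K$ there is an obvious alternative: either $\check\alpha_s \in C_v$,
or $r_s$ fixes $v$ and hence preserves $v - C_v$.

The ingredients are classical. Counting separating walls is a standard
device for Euclidean reflection groups (\cite[\S\S 1.6, 4.4, 4.5]{Hu92}).
Reflecting a point in a simple root that is negative on it is the familiar
way to move it into the fundamental chamber (\cite[\S 1.12]{Hu92}), and the
weaker inclusion $\cW v \subseteq v - \cone\{\check\alpha_s : s \in S\}$,
$v \in K$, is well known for Weyl groups (\cite[Prop.~3.12]{Ka90}). The
invariance of $C_v$ under the stabilizer of $v$ is already exploited in
\cite{HN14}, where the case $v \in K^0$ of \eqref{eq:main} is credited to
\cite{HoG99}. For Weyl groups of Kac--Moody algebras, all faces of the convex
hull of $\cW v$ are described in \cite{LLM15} and \cite{DK17}. Our
contribution is the observation that these simple ideas suffice for
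\eqref{eq:main}, for every linear Coxeter system and every $v \in T$.

{\bf Structure of this paper:} Section~\ref{sec:1} contains one lemma on
walls, from which \eqref{eq:main} is deduced in Theorem~\ref{thm:main}.
Together they form the complete proof. The only outside result it uses is
Farkas' Lemma: if a linear functional on $V$ is not in the cone generated by
finitely many others, then it is negative at some point where the others are
non-negative. The rest of the paper applies the same induction to the dual
theorem (Theorem~\ref{thm:dual}) and to the problem that closes Section~2 in
the 2012 version of \cite{HN14} (Corollary~\ref{cor:max}).

{\bf Notation:} By $\cone(E)$ we mean the set of finite non-negative linear
combinations of elements of $E$, including $0$. For $E \subseteq V$, the set
$E^\star$ consists of the functionals that are non-negative on $E$. The group
$\cW$ acts on $V^*$ by $w\lambda := \lambda \circ w^{-1}$, and
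$\cW_v$, $\cW_\lambda$ denote stabilizers.

\tableofcontents

\section{Walls of linear Coxeter systems} \label{sec:1}

From now on we fix a linear Coxeter system.

\begin{defn}
(a) A root $\alpha = w\alpha_s$ is always taken together with the coroot
$\check\alpha = w\check\alpha_s$. (In fact $\alpha$ determines
$\check\alpha$, but we shall not use this.) The corresponding
{\it reflection} is
\[ r_\alpha := wr_sw^{-1} \in \cW, \qquad
   r_\alpha(x) = x - \alpha(x)\check\alpha. \]

(b) The hyperplanes $\ker\alpha$, where $\alpha$ is a root, are the
{\it walls}. They are permuted by $\cW$. We put $H_s := \ker\alpha_s$.
A wall {\it separates} two sets if they lie in opposite open half spaces
bounded by it. For $w \in \cW$, let $n(w)$ be the number of walls separating
$K^0$ from $wK^0$.
\end{defn}

\begin{lem} \label{lem:walls}
For $w \in \cW$ and $s \in S$, the following hold:
\begin{description}
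\item[\rm(i)] Every root is either positive on all of $wK^0$ or negative on
all of $wK^0$.
\item[\rm(ii)] $H_s$ is the only wall separating $K^0$ from $r_sK^0$.
\item[\rm(iii)] $n(w)$ is finite. If $w \neq \1$, then $s$ can be chosen such
that $\alpha_s < 0$ on $wK^0$ and $n(r_sw) = n(w) - 1$.
\end{description}
\end{lem}

\begin{proof}
(i) Since $\cW$ permutes the roots, we may take $w = \1$. A zero of $\alpha$
in $K^0$ would be fixed by $r_\alpha$, which (LCS3) forbids. As $K^0$ is
convex, $\alpha$ has constant sign on it.

(ii) The wall $H_s$ separates the two sets because
$\alpha_s \circ r_s = -\alpha_s$. Conversely, a root with opposite signs on
$K^0$ and $r_sK^0$ vanishes on the intersection of their closures, and hence
on $K \cap H_s$. So it suffices to show that $K \cap H_s$ spans $H_s$.
By (LCS2) and Farkas' Lemma there is a $y \in V$ with
$\alpha_s(y) < 0 \leq \alpha_t(y)$ for all $t \neq s$. The segment from $y$
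to a point of $K^0$ meets $H_s$ in a point $z$ with $\alpha_t(z) > 0$ for all
$t \neq s$. Thus $K$ contains a neighborhood of $z$ in $H_s$.

(iii) Applying $r_s$, we see that $n(r_sw)$ is the number of walls separating
$r_sK^0$ from $wK^0$. By (i) and (ii), these are the walls separating $K^0$
from $wK^0$, with $H_s$ removed if $\alpha_s < 0$ on $wK^0$ and added
otherwise. Since $n(\1) = 0$ and the $r_s$ generate $\cW$, it follows that
$n$ is finite. If $w \neq \1$, then $wK^0 \not\subseteq K^0$ by (LCS3), so
(i) shows that some $\alpha_s$ is negative on $wK^0$. For this $s$ we have
$n(r_sw) = n(w) - 1$.
\end{proof}

\section{The convexity theorem} \label{sec:2}

\subsection{Orbits in the Tits cone}

\begin{thm} \label{thm:main} {\rm(Hofmann--Neeb)}
Every $v \in T$ satisfies
\[ \cW v \subseteq v - C_v \quad \mbox{ for } \quad
   C_v = \cone\{\check\alpha : \alpha(v) > 0\}. \]
\end{thm}

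\begin{proof}
Since $(g\alpha)(gv) = \alpha(v)$, we have
\begin{equation} \label{eq:equi}
g(v - C_v) = gv - C_{gv} \quad \mbox{ for } \quad g \in \cW.
\end{equation}
It is therefore enough to treat $v \in K$. We prove $wv \in v - C_v$ by
induction on $n(w)$. For $w = \1$ there is nothing to show. For $w \neq \1$,
choose $s$ as in Lemma~\ref{lem:walls}(iii) and put $u := r_swv$. Then
$u \in v - C_v$ by induction. As $wv$ lies in the closure of $wK^0$, we have
$\alpha_s(u) = -\alpha_s(wv) \geq 0$, so that
\begin{equation} \label{eq:step}
wv = r_su = u - \alpha_s(u)\check\alpha_s
\quad \mbox{ with } \quad \alpha_s(u) \geq 0.
\end{equation}
If $\alpha_s(v) > 0$, then $\check\alpha_s \in C_v$, and \eqref{eq:step}
gives $wv \in v - C_v$. If $\alpha_s(v) = 0$, then $r_s$ fixes $v$, so it
preserves $v - C_v$ by \eqref{eq:equi}, and again $wv = r_su \in v - C_v$.
\end{proof}

\begin{ex}
Both cases occur for the symmetric group acting on $\R^3$ with
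$\alpha_i(x) = x_i - x_{i+1}$ and $\check\alpha_i = e_i - e_{i+1}$, $i = 1,2$.
For $v = e_1$ we have $C_v = \cone\{e_1 - e_2, e_1 - e_3\}$. The step from
$e_1$ to $r_1e_1 = e_2$ subtracts $\check\alpha_1 \in C_v$. The step from
$e_2$ to $r_2e_2 = e_3$ subtracts $\check\alpha_2 \notin C_v$, but $r_2$ is
a symmetry of $v - C_v$.
\end{ex}

\subsection{Orbits in the dual space}

Let $C_S := \cone\{\check\alpha_s : s \in S\}$. The cone
$C_S^\star \subseteq V^*$ may have empty interior, so that
Theorem~\ref{thm:main} does not apply to $V^*$. Its proof does, because we
can go on counting walls in $V$.

\begin{thm} \label{thm:dual} {\rm(Hofmann--Neeb)}
Every $\lambda \in \cW C_S^\star$ satisfies
\[ \cW\lambda \subseteq \lambda - C_\lambda \quad \mbox{ for } \quad
   C_\lambda := \cone\{\alpha : \lambda(\check\alpha) > 0\}. \]
\end{thm}

\begin{proof}
We have $g(\lambda - C_\lambda) = g\lambda - C_{g\lambda}$ for $g \in \cW$,
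so we may assume that $\lambda \in C_S^\star$. Fix $p \in K^0$. Induction on
$n(w)$, using \eqref{eq:step} for $v = p$, gives $\cW p \subseteq p - C_S$.
In particular $\alpha(p)\check\alpha = p - r_\alpha p \in C_S$ for every root
$\alpha$, and therefore
\begin{equation} \label{eq:sign}
\alpha(p) > 0 \quad \Rightarrow \quad \lambda(\check\alpha) \geq 0.
\end{equation}

Now we prove $w\lambda \in \lambda - C_\lambda$ by induction on $n(w)$. For
$w \neq \1$, choose $s$ as in Lemma~\ref{lem:walls}(iii), so that
$\mu := r_sw\lambda \in \lambda - C_\lambda$ by induction. The root
$\alpha := (r_sw)^{-1}\alpha_s$ satisfies $\alpha(p) = -\alpha_s(wp) > 0$.
Hence \eqref{eq:sign} yields
\[ w\lambda = r_s\mu = \mu - \mu(\check\alpha_s)\alpha_s
\quad \mbox{ with } \quad
\mu(\check\alpha_s) = \lambda(\check\alpha) \geq 0. \]
If $\lambda(\check\alpha_s) > 0$, then $\alpha_s \in C_\lambda$. If
$\lambda(\check\alpha_s) = 0$, then $r_s$ fixes $\lambda$ and preserves
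$\lambda - C_\lambda$. In either case $w\lambda \in \lambda - C_\lambda$.
\end{proof}

\section{Maxima of linear functionals on orbits} \label{sec:3}

By Theorem~\ref{thm:main}, every $\lambda \in C_v^\star$ attains its maximum
on $\cW v$ at $v$. In \cite{HN14} the other maximizers are determined for
$v \in K$ and $\lambda \in C_S^\star$, and it is asked whether the
description persists for $\lambda$ in the larger cone $C_v^\star$. To see
that it does, we record what our induction actually constructs.

\begin{prop} \label{prop:chain}
For $v \in T$ and $g \in \cW$, there are points
$v = v_0, v_1, \ldots, v_m = gv$ and roots $\beta_1, \ldots, \beta_m$,
$m \geq 0$, with
\[ v_i = r_{\beta_i}v_{i-1}, \qquad \beta_i(v) > 0, \qquad
   \beta_i(v_{i-1}) > 0 \qquad \mbox{ for } \quad i = 1, \ldots, m. \]
\end{prop}

\begin{proof}
Let $X_v$ be the set of endpoints of all such chains starting at $v$. Then
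$v \in X_v$ and $hX_v = X_{hv}$ for $h \in \cW$. So we may assume that
$v \in K$ and repeat the induction from Theorem~\ref{thm:main} with $X_v$ in
place of $v - C_v$. Suppose that $u \in X_v$ and $\alpha_s(u) \geq 0$. If
$\alpha_s(v) > 0$, then either $r_su = u$, or a chain ending in $u$ can be
extended by the root $\alpha_s$. If $\alpha_s(v) = 0$, then $r_sX_v = X_v$.
In each case $r_su \in X_v$.
\end{proof}

\begin{cor} \label{cor:max}
Let $v \in T$ and $\lambda \in C_v^\star$. If $g \in \cW$ satisfies
$\lambda(gv) = \lambda(v)$, then $gv \in \cW_\lambda v$ and
$g^{-1}\lambda \in \cW_v\lambda$.
\end{cor}

\begin{proof}
For a chain as in Proposition~\ref{prop:chain} we have
\[ 0 = \lambda(v - gv)
     = \sum_{i=1}^m \beta_i(v_{i-1})\,\lambda(\check\beta_i). \]
Here $\beta_i(v_{i-1}) > 0$, and $\lambda(\check\beta_i) \geq 0$ because
$\check\beta_i \in C_v$. Hence all $\lambda(\check\beta_i)$ vanish, and
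$h := r_{\beta_m} \cdots r_{\beta_1}$ fixes $\lambda$. Thus
$gv = hv \in \cW_\lambda v$. Finally, $g^{-1}h \in \cW_v$ gives
$g^{-1}\lambda = g^{-1}h\lambda \in \cW_v\lambda$.
\end{proof}

\begin{thebibliography}{aaaaaaa}

\bibitem[DK17]{DK17} Dhillon, G., and A. Khare, {\it Faces of highest weight
modules and the universal Weyl polyhedron}, Adv. Math. {\bf 319} (2017),
111--152; arXiv:1611.00114

\bibitem[HoG99]{HoG99} Hofmann, G., ``Invariante konvexe Mengen f\"ur lineare
Coxetergruppen,'' Diplomarbeit, TU Darmstadt, 1999 (cited after \cite{HN14})

\bibitem[HN14]{HN14} Hofmann, G., and K.-H. Neeb, {\it On convex hulls of
orbits of Coxeter groups and Weyl groups}, M\"unster J. Math. {\bf 7} (2014),
463--487; our references are to the version of April 2012, arXiv:1204.2095

\bibitem[Hu92]{Hu92} Humphreys, J. E., ``Reflection Groups and Coxeter
Groups,'' Cambridge Studies in Advanced Mathematics {\bf 29}, Cambridge
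University Press, 1992

\bibitem[Ka90]{Ka90} Kac, V., ``Infinite-dimensional Lie Algebras,'' third
edition, Cambridge University Press, 1990

\bibitem[LLM15]{LLM15} Li, Zhenheng, Zhuo Li, and C. Mokler,
{\it Infinite-dimensional reductive monoids associated to highest weight
representations of Kac--Moody groups}, arXiv:1511.07697, 2015

\bibitem[Vin71]{Vin71} Vinberg, E. B., {\it Discrete linear groups generated
by reflections}, Math. USSR-Izv. {\bf 5} (1971), 1083--1119

\end{thebibliography}
\end{document}
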